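\documentclass[12pt]{iopart}

\usepackage{iopams}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}

\eqnobysec

\begin{document}

\title[A short proof of multi-frequency uniqueness]{A short proof of uniqueness for the multi-frequency inverse source problem in heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Acosta, Chow, Taylor and Villamizar that a source in a heterogeneous medium is determined by the boundary values of its radiated waves at any set of frequencies with an accumulation point. A wave with zero trace solves an interior Neumann problem. It is therefore given by an explicit eigenfunction series, and the theorem is read off from the residues of that series. No analytic continuation of the scattering problem is needed. The frequency profile of the source need not be analytic, and the frequencies may accumulate at zero. Separately, it is shown that unique solvability of the direct problem, which the theorem presupposes, is necessary for its conclusion and is not automatic for bounded measurable coefficients.
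\end{abstract}


\section{Introduction} \label{Sec:Intro}

This paper is concerned with the inverse source problem for the Helmholtz equation, which asks whether waves recorded on the boundary of a body determine the source that emitted them. The question arises in antenna design, magnetoencephalography and photoacoustic imaging; see \cite{ACTV} and its references. At a single frequency the answer is negative \cite{BleCoh}, so one turns to data at many frequencies.

Let a source $f$ and a known medium with coefficients $a$ and $b$ occupy a bounded domain $\Omega \subset \mathbb{R}^3$ with boundary $\Gamma$. The wave at frequency $k>0$ is the outgoing solution of
\begin{eqnarray}
\nabla \cdot a \nabla u_k + k^2 b u_k = - h(k) f \quad \mbox{in} \quad \mathbb{R}^3, \label{Eqn:Helm}
\end{eqnarray}
where the factor $h(k) \neq 0$ is known. Acosta, Chow, Taylor and Villamizar \cite[Theorem 5.2]{ACTV} showed, for analytic $h$, that $f$ is determined by the traces of $u_k$ on $\Gamma$ when $k$ ranges over a set $\mathcal{K}$ with an accumulation point. We have two aims:
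\begin{itemize}
\item[1.]{Prove this theorem using only the eigenfunction expansion for a bounded domain and the identity theorem for functions of one complex variable.}
\item[2.]{Show that this proof covers every medium for which the conclusion is true.}
\end{itemize}

For homogeneous media, multi-frequency uniqueness is due to Eller and Valdivia \cite{EllVal}, who used Dirichlet eigenfunctions, and to Alves \textit{et al.} \cite{AMR} and Bao \textit{et al.} \cite{BLT}, who used plane waves. The proof for heterogeneous media in \cite{ACTV} has two parts. The first shows that $u_k$ is analytic in $k$. It continues the exterior Dirichlet-to-Neumann map to complex frequencies, and it involves layer potentials, results of Lax and Phillips, an auxiliary surface, and two applications of the analytic Fredholm theorem. The second part recovers $f$ from the continued data at the Dirichlet eigenfrequencies by means of an adjoint problem. Later arguments also begin with the analyticity of the outgoing wave. Entekhabi and Isakov \cite[Section 2]{EntIsa} follow it with a Fourier--Laplace transform and unique continuation for the wave equation; they treat constant coefficients and indicate an extension to variable ones. The recent stability analysis of Qiu \textit{et al.} \cite{QXZ} uses the meromorphic continuation of the outgoing resolvent.

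Our observation is that the outgoing wave need not be continued at all. For uniqueness only waves with zero trace matter. The Dirichlet-to-Neumann term vanishes on such a wave, however it may depend on $k$. What remains is a self-adjoint Neumann problem, whose solution is a series of simple fractions in $k^2$ with the spectral components of $f/b$ as numerators. The trace of this series vanishes on a set with an accumulation point, so each numerator has zero trace. Each numerator is then a wave radiated by the zero source, and is therefore zero. Neither part of the original proof is used.

The tools are classical. Separating eigenspaces by residues is a familiar device in inverse problems for evolution equations; see for instance Sakamoto and Yamamoto \cite{SakYam}. The closest result for interior problems that we know is a density lemma of Behrndt and Rohleder \cite[Lemma 2.6]{BehRoh}, for Lipschitz coefficients and open sets of non-real spectral parameters. Following Kre\u{\i}n \cite{Krein}, they derive it from the absence of eigenfunctions with zero Cauchy data, using the theory of symmetric operators. What we add is the direct reduction of the scattering problem to one Neumann series.

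Section \ref{Sec:Direct} fixes the setting, and Sections \ref{Sec:Inverse}--\ref{Sec:Unique} contain the whole proof. Section \ref{Sec:Role}, which the proof does not use, addresses the second aim. In \cite{ACTV} the direct problem is taken to be uniquely solvable at every frequency. We show that the inverse uniqueness theorem fails in any medium without this property, and that such media exist among those admitted in \cite{ACTV}. For this reason we state the property as an explicit assumption.


\section{The direct source problem} \label{Sec:Direct}

We keep the setting of \cite{ACTV}. The domain $\Omega \subset \mathbb{R}^3$ is bounded and Lipschitz. The coefficients $a,b \in L^{\infty}(\Omega)$ are real, bounded below by positive constants, and equal to $1$ outside a compact subset of $\Omega$. The function $h : (0,\infty) \to \mathbb{C} \setminus \{0\}$ is arbitrary. We write $\gamma : H^1(\Omega) \to H^{1/2}(\Gamma)$ for the trace, and
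\begin{eqnarray*}
q(u,v) = \int_{\Omega} a \nabla u \cdot \nabla \overline{v} \, dx, \qquad \la u , v \ra_{b} = \int_{\Omega} b \, u \, \overline{v} \, dx .
\end{eqnarray*}
The radiation condition enters through the exterior Dirichlet-to-Neumann map $\Lambda_k : H^{1/2}(\Gamma) \to H^{-1/2}(\Gamma)$. It sends $g$ to the normal derivative of the outgoing solution of $\Delta v + k^2 v = 0$ outside $\overline{\Omega}$ with trace $g$. The exterior is understood to be connected, so that $\Lambda_k$ is defined for every $k>0$.

\begin{Problem}[Direct Problem] \label{Prob:Direct}
For $k>0$ and $f \in L^2(\Omega)$, find $u_k \in H^1(\Omega)$ such that, for all $v \in H^1(\Omega)$,
\begin{eqnarray}
q(u_k,v) - k^2 \la u_k , v \ra_{b} - \la \Lambda_k \gamma u_k , \gamma v \ra_{\Gamma} = h(k) \la f , v \ra_{L^2(\Omega)} . \label{Eqn:Direct}
\end{eqnarray}
The boundary term is the duality pairing that extends the inner product of $L^2(\Gamma)$.
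\end{Problem}

To speak of \emph{the} wave radiated by a source, one needs this problem to have only one solution. This is the uniqueness half of the well-posedness that is quoted from the literature in \cite[Theorem 2.2]{ACTV}.

\begin{assumption} \label{Ass:Unique}
For each $k>0$, the only solution of Problem \ref{Prob:Direct} with $f=0$ is $u_k=0$.
\end{assumption}

The assumption holds, for example, whenever $a$ is Lipschitz; see Section \ref{Sec:Role}. It is used only in the last step of our proof. The only property of $\Lambda_k$ that the proof uses is its linearity.


\section{The inverse source problem} \label{Sec:Inverse}

Let $\mathcal{K} \subset (0,\infty)$ be the set of frequencies at which measurements are made.

\begin{Problem}[Inverse Source Problem] \label{Prob:Inverse}
Determine $f \in L^2(\Omega)$ from the traces $\gamma u_k$, $k \in \mathcal{K}$, of the solutions of Problem \ref{Prob:Direct}.
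\end{Problem}

By linearity, the difference of two sources with the same data is non-radiating at every $k \in \mathcal{K}$, in the following sense.

\begin{definition}[Non-Radiating Source] \label{Def:Nonrad}
We call $f \in L^2(\Omega)$ \emph{non-radiating} at $k$ if Problem \ref{Prob:Direct} has a solution with $\gamma u_k = 0$.
\end{definition}

For such a solution the boundary term in (\ref{Eqn:Direct}) is zero. Hence
\begin{eqnarray}
q(u_k,v) - k^2 \la u_k , v \ra_{b} = h(k) \la f/b , v \ra_{b} \qquad \mbox{for all} \quad v \in H^1(\Omega). \label{Eqn:Neumann}
\end{eqnarray}
The test functions still range over all of $H^1(\Omega)$, so this is the weak form of the interior \emph{Neumann} problem.


\section{The Neumann expansion of the unknown source} \label{Sec:Expansion}

The norm defined by $\| u \|_{1}^2 = q(u,u) + \| u \|_{b}^2$ is equivalent to the usual norm of $H^1(\Omega)$, and this space is densely and compactly embedded in $L^2(\Omega)$. The spectral theorem for compact self-adjoint operators therefore gives distinct eigenvalues $0 = \mu_0 < \mu_1 < \cdots$, tending to infinity, with eigenspaces
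\begin{eqnarray}
V_j = \big\{ \phi \in H^1(\Omega) ~:~ q(\phi,v) = \mu_j \la \phi , v \ra_{b} \mbox{ for all } v \in H^1(\Omega) \big\}. \label{Eqn:Eigen}
\end{eqnarray}
These spaces are mutually orthogonal for both $q$ and $\la \cdot , \cdot \ra_{b}$, and their sum is dense in $L^2(\Omega)$. Thus every $f \in L^2(\Omega)$ has an expansion
\begin{eqnarray}
f/b = \sum_{j=0}^{\infty} \phi_j, \qquad \phi_j \in V_j, \qquad \sum_{j=0}^{\infty} \| \phi_j \|_{b}^2 < \infty . \label{Eqn:Expansion}
\end{eqnarray}

\begin{lemma} \label{Lemma:Residues}
Let $\mathcal{K}$ have an accumulation point in $[0,\infty)$. If $f$ is non-radiating at every $k \in \mathcal{K}$, then $\gamma \phi_j = 0$ for all $j$.
\end{lemma}

\begin{proof}
Consider the series
\begin{eqnarray}
W(z) = \sum_{j=0}^{\infty} \frac{\phi_j}{\mu_j - z}, \qquad z \in \mathbb{C} \setminus \{ \mu_0 , \mu_1 , \ldots \}. \label{Eqn:W}
\end{eqnarray}
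If $|z| \leq R$ and $\mu_j \geq 2R+1$, then $|\mu_j - z| \geq (1+\mu_j)/2$, so
\begin{eqnarray*}
\Big\| \frac{\phi_j}{\mu_j - z} \Big\|_{1}^2 = \frac{1+\mu_j}{|\mu_j - z|^2} \, \| \phi_j \|_{b}^2 \leq 4 \| \phi_j \|_{b}^2 .
\end{eqnarray*}
By orthogonality, the sum of these terms converges in $H^1(\Omega)$, uniformly for $|z| \leq R$. Since $\gamma$ is bounded, for each $\eta \in L^2(\Gamma)$ the function
\begin{eqnarray*}
M(z) = \la \gamma W(z) , \eta \ra_{L^2(\Gamma)} = \sum_{j=0}^{\infty} \frac{\la \gamma \phi_j , \eta \ra_{L^2(\Gamma)}}{\mu_j - z}
\end{eqnarray*}
is meromorphic in $\mathbb{C}$, with residue $- \la \gamma \phi_j , \eta \ra_{L^2(\Gamma)}$ at $\mu_j$.

Now let $k \in \mathcal{K}$ be such that $k^2$ is not an eigenvalue, and let $u_k$ be a solution with zero trace. Taking $v \in V_j$ in (\ref{Eqn:Neumann}) gives
\begin{eqnarray*}
(\mu_j - k^2) \la u_k , v \ra_{b} = h(k) \la \phi_j , v \ra_{b} .
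\end{eqnarray*}
So the component of $u_k$ in $V_j$ is $h(k) \phi_j / (\mu_j - k^2)$, that is, $u_k = h(k) W(k^2)$. Since $\gamma u_k = 0$ and $h(k) \neq 0$, we get $M(k^2) = 0$.

We have discarded only finitely many $k$ from each bounded interval, so the zeros of $M$ accumulate at a point of $\mathbb{C}$. The zeros of a nonzero meromorphic function cannot accumulate at a regular point or at a pole. Hence $M \equiv 0$, and all its residues vanish. As $\eta$ was arbitrary, $\gamma \phi_j = 0$ for all $j$.
\end{proof}


\section{Multi-frequency uniqueness} \label{Sec:Unique}

The following is \cite[Theorem 5.2]{ACTV}, without the analyticity of $h$ and with zero allowed as the accumulation point.

\begin{theorem} \label{Thm:Main}
In the setting of Section \ref{Sec:Direct}, with Assumption \ref{Ass:Unique}, let $\mathcal{K} \subset (0,\infty)$ have an accumulation point in $[0,\infty)$. If the waves radiated by $f^{(1)}, f^{(2)} \in L^2(\Omega)$ have the same trace on $\Gamma$ for every $k \in \mathcal{K}$, then $f^{(1)} = f^{(2)}$.
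\end{theorem}

\begin{proof}
Expand $f = f^{(1)} - f^{(2)}$ as in (\ref{Eqn:Expansion}). By Lemma \ref{Lemma:Residues}, $\gamma \phi_j = 0$ for all $j$. The function $\phi_0$ is constant, so it is zero. For $j \geq 1$ and $k = \mu_j^{1/2}$, equation (\ref{Eqn:Eigen}) and $\gamma \phi_j = 0$ show that $\phi_j$ solves (\ref{Eqn:Direct}) with zero right-hand side. Thus $\phi_j = 0$ by Assumption \ref{Ass:Unique}, and $f=0$.
\end{proof}

The same proof applies in any dimension, and when $a$ is a bounded, real symmetric, uniformly positive definite matrix.


\section{The role of well-posedness} \label{Sec:Role}

The proof of the uniqueness theorem is complete. In this section we drop Assumption \ref{Ass:Unique} and show that no proof could do without it. Call a nonzero $\phi \in V_j$ with $\gamma \phi = 0$ a \emph{trapped mode} with eigenvalue $\mu_j$. We use Rellich's uniqueness theorem in the following form \cite[Lemma 9.9]{McLean}: if $k>0$, $g \in H^{1/2}(\Gamma)$ and $\mathrm{Im} \, \la \Lambda_k g , g \ra_{\Gamma} = 0$, then $g=0$.

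\begin{theorem} \label{Thm:Sharp}
Let $a$ and $b$ be any coefficients as in Section \ref{Sec:Direct}.
\begin{itemize}
\item[(i)] Assumption \ref{Ass:Unique} holds if and only if there is no trapped mode. In either case, Problem \ref{Prob:Direct} has at most one solution when $k^2 \notin \{ \mu_0 , \mu_1 , \ldots \}$.
\item[(ii)] Let $\mathcal{K}$ have an accumulation point and contain none of the numbers $\mu_j^{1/2}$. Then $f$ is non-radiating at every $k \in \mathcal{K}$ if and only if each $\phi_j$ in (\ref{Eqn:Expansion}) is zero or a trapped mode.
\end{itemize}
Consequently, the conclusion of Theorem \ref{Thm:Main} is false for every medium that violates Assumption \ref{Ass:Unique}.
\end{theorem}

\begin{proof}
Let $u$ solve (\ref{Eqn:Direct}) with $f=0$. Taking $v=u$ and imaginary parts gives $\gamma u = 0$, by Rellich's theorem. By (\ref{Eqn:Neumann}), $u$ is zero or a trapped mode with eigenvalue $k^2$. Conversely, a trapped mode is not constant, so its eigenvalue is some $k^2 > 0$, and it solves (\ref{Eqn:Direct}) with $f=0$. This proves (i).

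One direction of (ii) is Lemma \ref{Lemma:Residues}. For the other, suppose that $\gamma \phi_j = 0$ for all $j$. The series (\ref{Eqn:W}) converges in $H^1(\Omega)$, so $h(k) W(k^2)$ has zero trace and satisfies (\ref{Eqn:Neumann}). It therefore satisfies (\ref{Eqn:Direct}). For the last statement, apply (ii) to $f = b \phi$, where $\phi$ is a trapped mode.
\end{proof}

A trapped mode, extended by zero, is a compactly supported solution of (\ref{Eqn:Helm}) with $f=0$. If $a$ is Lipschitz and $b$ is bounded, the unique continuation principle says that an $H^1_{\rm loc}$ solution of this equation which vanishes on a nonempty open set vanishes everywhere. So Assumption \ref{Ass:Unique} holds in that case. See \cite[Section 1]{GPS} for references, and for the extension to piecewise Lipschitz $a$ by the argument of \cite{BCT}.

\subsection{A medium with a trapped mode} \label{Sec:Example}

For matrix coefficients, trapped modes were constructed by Filonov \cite[Theorem 1]{Filonov}; see also \cite[Section 2.4]{Chaumont}. After a dilation and a translation, his theorem provides a number $\lambda > 0$, a bounded, continuous, real symmetric and uniformly positive definite matrix function $G$, and a nonzero real function $\psi_0 \in C^1_{\rm c}(\Omega)$ such that
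\begin{eqnarray}
- \nabla \cdot G \nabla \psi_0 = \lambda \psi_0 \quad \mbox{weakly in} \quad \mathbb{R}^3 . \label{Eqn:Filonov}
\end{eqnarray}
Since the coefficients in \cite{ACTV} are scalar, we convert this example into a scalar one. We use the Baire category form of convex integration, as in Kirchheim \cite{Kirchheim} and De Lellis and Sz\'ekelyhidi \cite{DLS}. Convex integration was applied to isotropic equations in the plane in \cite{AFS}. Rough scalar conductivities also appear in recent counterexamples to Calder\'on's problem \cite{OpenAI,SharpCalderon}, and \cite[Section 4]{SharpCalderon} contains a related procedure for removing anisotropy.

\begin{theorem} \label{Thm:Example}
There are scalar coefficients $a$ and $b$ as in Section \ref{Sec:Direct} that admit a trapped mode.
\end{theorem}

\begin{proof}
Let $O$ be the open set on which $\psi_0 \neq 0$ and $\nabla \psi_0 \neq 0$. Then $\nabla \psi_0 = 0$ almost everywhere outside $O$. We modify the gradient $\nabla \psi_0$ and the flux $G \nabla \psi_0$ inside $O$ until they are parallel.

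\emph{Step 1. Algebra.} Let $m>1$. To a pair $Z = (E,J) \in \mathbb{R}^3 \times \mathbb{R}^3$ we assign linear coordinates $(X,Y)$ by $E = X+Y$ and $J = m^{-1} X + m Y$. Set
\begin{eqnarray*}
\fl d(Z) = \min \{ |X| , |Y| \}, \qquad U = \big\{ Z ~:~ (m + m^{-1}) \, X \cdot Y > 2 |X| |Y| \big\}.
\end{eqnarray*}
The set $U$ is open, and it is preserved when $X$ and $Y$ are multiplied by any two positive numbers. Now $X$ and $Y$ are positive multiples of $E - J/m$ and $J - E/m$. For $|E|=1$ and $J = G(x) E$, these two vectors tend uniformly to $E$ and $G(x)E$ as $m \to \infty$. We may therefore fix $m$ so large that $(E , G(x) E) \in U$ for all $x$ and all $E \neq 0$.

There is a constant $c = c(m) > 0$ such that each $Z \in U$ admits a pair $\zeta = (E',J')$ with
\begin{eqnarray}
E' \cdot J' = 0, \qquad |\zeta| \geq c \, d(Z), \qquad Z + \tau \zeta \in U \quad \mbox{for} \quad |\tau| \leq 1 . \label{Eqn:Segment}
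\end{eqnarray}
Indeed, let $\zeta$ have coordinates $(sX , -tY)$. Then
\begin{eqnarray*}
E' \cdot J' = m^{-1} |X|^2 s^2 - (m + m^{-1}) (X \cdot Y) \, st + m |Y|^2 t^2 .
\end{eqnarray*}
By the definition of $U$, this quadratic form vanishes for some $s,t>0$. Normalizing so that $\max \{ s,t \} = 1/2$ gives the other two properties.

\emph{Step 2. Admissible fields.} Let $\mathcal{A}$ be the set of fields
\begin{eqnarray*}
Z = (E,J) = \big( \nabla (\psi_0 + w) , \; G \nabla \psi_0 + \nabla \times P \big),
\end{eqnarray*}
with real $w \in C^{\infty}_{\rm c}(O)$ and $P \in C^{\infty}_{\rm c}(O)^3$, such that $|w| < |\psi_0|/2$ and $Z \in U$ at every point of $O$. The choice $w=0$, $P=0$ shows that $\mathcal{A}$ is not empty. Every field in $\mathcal{A}$ is continuous, vanishes almost everywhere outside $O$, and satisfies $- \nabla \cdot J = \lambda \psi_0$. Since $X \cdot Y > 0$ on $U$,
\begin{eqnarray*}
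\fl m^{-1} \int \big( |X|^2 + |Y|^2 \big) \, dx \leq \int E \cdot J \, dx = \lambda \int \psi_0 (\psi_0 + w) \, dx \leq 2 \lambda \int \psi_0^2 \, dx .
\end{eqnarray*}
So $\mathcal{A}$ is bounded in $L^2$.

\emph{Step 3. Oscillation.} We claim that each $Z \in \mathcal{A}$ is the weak $L^2$ limit of fields $Z_N \in \mathcal{A}$ with
\begin{eqnarray}
\lim_{N \to \infty} \| Z_N - Z \|_{L^2}^2 \geq \frac{c^2}{32} \, \| d(Z) \|_{L^2}^2 . \label{Eqn:Gain}
\end{eqnarray}
For $x_0 \in O$, choose $\zeta$ for $Z(x_0)$ as in (\ref{Eqn:Segment}). On every sufficiently small closed ball $D \subset O$ centered at $x_0$, we have $d(Z(x)) \leq 2 d(Z(x_0))$ and $Z(x) + \tau \zeta \in U$ for $|\tau| \leq 1$. By Vitali's covering theorem, finitely many disjoint balls of this kind carry at least half of $\int d(Z)^2 dx$.

Consider one of these balls. Since $E' \cdot J' = 0$, we can write $\zeta = (\sigma \xi , \, \xi \times \theta)$ with $\sigma \in \mathbb{R}$, $\xi, \theta \in \mathbb{R}^3$ and $|\xi|=1$. Take a smooth $\chi$ supported in $D$ with $0 \leq \chi \leq 1$ and $\int \chi^2 dx \geq |D|/2$. Add $N^{-1} \chi(x) \sin (N \xi \cdot x) \, (\sigma , \theta)$ to $(w,P)$. This changes $Z$ on $D$ by
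\begin{eqnarray*}
\chi(x) \cos (N \xi \cdot x) \, \zeta + \mathcal{O}(1/N),
\end{eqnarray*}
uniformly in $x$. Let $Z_N$ be the result of doing this on each ball. By compactness of the balls, both strict constraints persist for large $N$, so $Z_N \in \mathcal{A}$. By the Riemann--Lebesgue lemma, $Z_N \to Z$ weakly and
\begin{eqnarray*}
\lim_{N \to \infty} \int_{D} |Z_N - Z|^2 dx = \frac{|\zeta|^2}{2} \int \chi^2 dx \geq \frac{c^2}{16} \int_{D} d(Z)^2 dx .
\end{eqnarray*}
Summing over the balls gives (\ref{Eqn:Gain}).

\emph{Step 4. Passage to the limit.} The weak closure of $\mathcal{A}$ is compact and metrizable in the weak topology. The $L^2$ norm is bounded and lower semicontinuous on it, so by Baire's theorem it has a point of continuity $Z^{*}$. Any sequence in $\mathcal{A}$ that converges weakly to $Z^{*}$ then converges strongly. Take such a sequence $Z^{n}$. By Step 3 there are $\tilde{Z}^{n} \in \mathcal{A}$, within $1/n$ of $Z^{n}$ in the weak metric, with
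\begin{eqnarray*}
\| \tilde{Z}^{n} - Z^{n} \|_{L^2}^2 \geq \frac{c^2}{32} \, \| d(Z^{n}) \|_{L^2}^2 - \frac{1}{n} .
\end{eqnarray*}
Both sequences converge strongly to $Z^{*}$, and $d$ is Lipschitz. Hence $d(Z^{*}) = 0$ almost everywhere.

By Poincar\'e's inequality, the functions $\psi_0 + w^{n}$ that belong to $Z^{n}$ converge in $H^1_0(\Omega)$ to some $\psi$. Almost everywhere we have $|\psi - \psi_0| \leq |\psi_0|/2$ in $O$ and $\psi = \psi_0$ outside $O$. In particular $\psi \neq 0$. Moreover $Z^{*} = (\nabla \psi , J)$ vanishes almost everywhere outside $O$, and $- \nabla \cdot J = \lambda \psi_0$.

On $O$, put $a = m$ where the coordinate $X$ of $Z^{*}$ is zero, put $a = m^{-1}$ elsewhere, and put $b = \psi_0 / \psi \in [2/3 , 2]$. Outside $O$, put $a=b=1$. Since $d(Z^{*}) = 0$, we have $J = a \nabla \psi$. Therefore $- \nabla \cdot a \nabla \psi = \lambda b \psi$ in $\mathbb{R}^3$. As $\psi$ has compact support in $\Omega$, it is a trapped mode.
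\end{proof}

Thus Theorems 2.2 and 5.2 of \cite{ACTV} do not hold for all bounded measurable coefficients, and Assumption \ref{Ass:Unique} must be read as part of the setting there. By Theorem \ref{Thm:Sharp}, the media covered by Theorem \ref{Thm:Main} are exactly those for which its conclusion is true.


\section*{References}

\begin{thebibliography}{99}

\bibitem{ACTV}
S.~Acosta, S.~Chow, J.~Taylor, and V.~Villamizar.
\newblock On the multi-frequency inverse source problem in heterogeneous media.
\newblock {\em Inverse Problems}, 28:075013, 2012. arXiv:1312.7395.

\bibitem{BleCoh}
N.~Bleistein and J.~Cohen.
\newblock Nonuniqueness in the inverse source problem in acoustics and electromagnetics.
\newblock {\em J. Math. Phys.}, 18:194--201, 1977.

\bibitem{EllVal}
M.~Eller and N.~Valdivia.
\newblock Acoustic source identification using multiple frequency information.
\newblock {\em Inverse Problems}, 25:115005, 2009.

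\bibitem{AMR}
C.~Alves, N.~Martins, and N.~Roberty.
\newblock Full identification of acoustic sources with multiple frequencies and boundary measurements.
\newblock {\em Inverse Probl. Imaging}, 3:275--294, 2009.

\bibitem{BLT}
G.~Bao, J.~Lin, and F.~Triki.
\newblock A multi-frequency inverse source problem.
\newblock {\em J. Differential Equations}, 249:3443--3465, 2010.

\bibitem{EntIsa}
M.~N. Entekhabi and V.~Isakov.
\newblock On increasing stability in the two dimensional inverse source scattering problem with many frequencies.
\newblock {\em Inverse Problems}, 34:055005, 2018. arXiv:1712.08696.

\bibitem{QXZ}
D.~Qiu, X.~Xu, and Y.~Zhao.
\newblock Stochastic inverse source problem in inhomogeneous media: far-field statistics.
\newblock Preprint, arXiv:2611.18070, 2026.

\bibitem{SakYam}
K.~Sakamoto and M.~Yamamoto.
\newblock Initial value/boundary value problems for fractional diffusion-wave equations and applications to some inverse problems.
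\newblock {\em J. Math. Anal. Appl.}, 382:426--447, 2011.

\bibitem{BehRoh}
J.~Behrndt and J.~Rohleder.
\newblock An inverse problem of Calder\'on type with partial data.
\newblock {\em Comm. Partial Differential Equations}, 37:1141--1159, 2012. arXiv:1012.4657.

\bibitem{Krein}
M.~G. Kre\u{\i}n.
\newblock The fundamental propositions of the theory of representations of Hermitian operators with deficiency index $(m,m)$.
\newblock {\em Ukrain. Mat. Zh.}, 1:3--66, 1949.

\bibitem{McLean}
W.~McLean.
\newblock {\em Strongly Elliptic Systems and Boundary Integral Equations}.
\newblock Cambridge Univ. Press, Cambridge, 2000.

\bibitem{GPS}
I.~G. Graham, O.~R. Pembery, and E.~A. Spence.
\newblock The Helmholtz equation in heterogeneous media: a priori bounds, well-posedness, and resonances.
\newblock {\em J. Differential Equations}, 266:2869--2923, 2019. arXiv:1801.08095.

\bibitem{BCT}
J.~M. Ball, Y.~Capdeboscq, and B.~Tsering-Xiao.
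\newblock On uniqueness for time harmonic anisotropic Maxwell's equations with piecewise regular coefficients.
\newblock {\em Math. Models Methods Appl. Sci.}, 22:1250036, 2012.

\bibitem{Filonov}
N.~Filonov.
\newblock Second-order elliptic equation of divergence form having a compactly supported solution.
\newblock {\em J. Math. Sci.}, 106:3078--3086, 2001.

\bibitem{Chaumont}
T.~Chaumont-Frelet.
\newblock A ill-posed scattering problem saturating Weyl's law.
\newblock Preprint, arXiv:2505.10346, 2025.

\bibitem{Kirchheim}
B.~Kirchheim.
\newblock {\em Rigidity and Geometry of Microstructures}.
\newblock Lecture Note 16, Max Planck Institute for Mathematics in the Sciences, Leipzig, 2003.

\bibitem{DLS}
C.~De~Lellis and L.~Sz\'ekelyhidi, Jr.
\newblock The Euler equations as a differential inclusion.
\newblock {\em Ann. of Math.}, 170:1417--1436, 2009.

\bibitem{AFS}
K.~Astala, D.~Faraco, and L.~Sz\'ekelyhidi, Jr.
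\newblock Convex integration and the $L^p$ theory of elliptic equations.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 7:1--50, 2008.

\bibitem{OpenAI}
OpenAI.
\newblock Nonuniqueness for bounded measurable scalar conductivities in three dimensions.
\newblock Preprint, github.com/openai/math, 2026.

\bibitem{SharpCalderon}
Sharp nonuniqueness for Calder\'on's problem below $W^{1,2}$.
\newblock Preprint, arXiv:2612.48640.

\end{thebibliography}

\end{document}
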